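# A sharp identifiability criterion for stochastic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider stochastic operators whose spreading functions have autocorrelation supported in a compact set $M\subset\mathbb R^2\times\mathbb R^2$. Pfander and Zheltov showed that volume at most one is necessary, but not sufficient, for identifying such operators from one sounding signal. We give a necessary and sufficient condition. We define an invariant $\rho(M)$ that is unchanged by area-preserving maps of the plane. A periodic delta train identifies the class if and only if $\rho(M)<1$. This holds if and only if some signal, of any form, identifies the class of some neighbourhood of $M$. We determine $\rho(M)$ within a factor of two for all $M$, and exactly for large classes. In particular, if all slices of $M$ have area below $1/2$, then volume below one is sufficient. Both constants are sharp.

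## 1. Introduction

### 1.1 Setting

For $z=(t,\nu)\in\mathbb R^2$ let $\pi(z)f(x)=e^{2\pi i\nu x}f(x-t)$, and let $H_\eta=\int\eta(z)\pi(z)\,dz$. The modulation space $M^\infty$ has norm $\sup_w|\langle f,\pi(w)g\rangle|$, where $g\ne0$ is a Schwartz window. Different windows give equivalent norms. It is the dual of $M^1$, and time-frequency shifts are isometries of both spaces [6].

As in [13], a stochastic operator has a zero-mean random spreading function $\boldsymbol\eta$ with autocorrelation
$$R(z,z')=\mathbb E\,\boldsymbol\eta(z)\overline{\boldsymbol\eta(z')}\in M^\infty(\mathbb R^4).$$
The probability space is assumed to carry a sequence of independent Gaussians. If $R$ has compact support, the response to $f\in M^\infty(\mathbb R)$ has autocorrelation $\Phi_fR$, where
$$
\langle\Phi_fR,\phi\otimes\overline{\phi'}\rangle=\langle R,V_f\phi\otimes\overline{V_f\phi'}\rangle,\qquad V_f\phi(z)=\langle\phi,\pi(z)f\rangle. \tag{1}
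$$

Call $M\subset\mathbb R^2\times\mathbb R^2$ *admissible* if it is compact and nonempty, and $(z,z')\in M$ implies $(z',z),(z,z)\in M$. Supports of autocorrelations have these symmetries. The class $\mathrm{StOPW}(M)$ consists of the operators with $\operatorname{supp}R\subset M$. Following [13], we say that $f$ *identifies* $\mathrm{StOPW}(M)$, or briefly $M$, if
$$
\|\Phi_fR_1-\Phi_fR_2\|_{M^\infty}\asymp\|R_1-R_2\|_{M^\infty} \tag{2}
$$
for all autocorrelations $R_1,R_2$ supported in $M$.

A *periodic delta train* is a distribution $\sum_n c_n\delta_{an}$ with $a>0$ and $(c_n)$ periodic. We write $|\cdot|$ for Lebesgue measure or cardinality, and put
$$
M_\varepsilon=M+[-\varepsilon,\varepsilon]^4,\qquad \Delta(M)=\sup_z\big|\{z':(z,z')\in M\}\big|.
$$

### 1.2 Previous results

For deterministic operators, the threshold is spreading area one, whatever the shape of the support [9, 12]. For stochastic operators, Pfander and Zheltov [13, 14] proved the following.

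1. Cover $M$ by grid cells. A delta train with weights $c$ identifies $M$ if the corresponding columns of $\overline G\otimes G$ are independent, where $G$ is the finite Gabor matrix of $c$. For exact unions of cells, this is also necessary for that particular train.
2. No signal identifies $M$ if its inner Jordan content exceeds one.
3. No signal identifies $M$ if it contains a "two squares" or a "butterfly" pattern. Such sets can have volume below one.

The first result does not say when suitable weights exist. They exist for $M=S\times S$ with $|S|<1$ and for compact subsets of the diagonal [14]. Further classes of permissible patterns were found by Lee, Kaplan and Pohl [11]. I know of no earlier characterization of the identifiable sets. Nor do I know an earlier sufficient condition for sets of general shape that reaches volume one.

### 1.3 New results

A *pattern* on a finite nonempty set $\Gamma$ is a symmetric set $\Lambda\subset\Gamma\times\Gamma$ containing the diagonal. We write $\gamma\sim\gamma'$ for $(\gamma,\gamma')\in\Lambda$. A *realization of type $(m,d)$*, with $d\ge1$, consists of $d$-dimensional subspaces $V_\gamma,W_\gamma\subset\mathbb C^m$ such that the sum
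$$
\sum_{(\gamma,\gamma')\in\Lambda}V_\gamma\otimes W_{\gamma'}\subset\mathbb C^m\otimes\mathbb C^m
$$
is direct. Let $r(\Lambda)\le|\Gamma|$ be the infimum of $m/d$ over all realizations. This number depends only on the abstract graph $\Lambda$.

For $h>0$ and $\gamma\in\mathbb Z^2$ let $Q_\gamma^h=h(\gamma+[0,1]^2)$. For admissible $M$ define
$$
\Lambda_h(M)=\{(\gamma,\gamma'):(Q^h_\gamma\times Q^h_{\gamma'})\cap M\neq\emptyset\},\qquad
\rho(M)=\inf_{h>0}h^2\,r(\Lambda_h(M)).
$$

**Theorem A.** *For admissible $M$, the following are equivalent.*

- (a) *$\rho(M)<1$.*
- (b) *Some periodic delta train identifies $M$.*
- (c) *For some $\varepsilon>0$, some $f\in M^\infty(\mathbb R)$ identifies $M_\varepsilon$.*

*If these hold, there is an $N$ such that $\sum_nc_n\delta_{n/N}$ identifies $M$ for almost every $N^2$-periodic sequence $c$.*

**Theorem B.** *Let $M$ be admissible.*

(i) *We have*
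$$\max\{|M|^{1/2},\Delta(M)\}\le\rho(M)\le\max\{|M|^{1/2},2\Delta(M)\}.$$

(ii) *Let $M=\bigcup_{j=1}^JS_j\times S_j$, where $J\ge2$ and the $S_j$ are disjoint nonempty compact sets with areas $\alpha_1\ge\alpha_2\ge\cdots$. Then*
$$\rho(M)=\max\Big\{\alpha_1+\alpha_2,\ \Big(\sum_j\alpha_j^2\Big)^{1/2}\Big\}.$$

(iii) *We have $\rho(tM)=t^2\rho(M)$ for $t>0$. If $\Psi:O\to O'$ is an area-preserving homeomorphism of open planar sets and $M\subset O\times O$, then $\rho((\Psi\times\Psi)M)=\rho(M)$.*

**Corollary C.** *If $M$ is admissible and $\Delta(M)<1/2$, then a periodic delta train identifies $M$ if and only if $|M|<1$. For every $\beta>1/2$ there is an admissible $M$ with $\Delta(M)<\beta$ and $|M|<1$ that no $f\in M^\infty$ identifies.*

For example, suppose the scatterers lie in a compact set $S$, and are uncorrelated unless their difference lies in a compact set $B=-B$ containing $0$. Corollary C gives identifiability whenever $|B|<1/2$ and $|S||B|<1$, however large $S$ is.

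Theorem A also shows that delta trains are optimal up to boundary effects. If any signal identifies $M$, then a periodic delta train identifies each admissible $K\subset\operatorname{int}M$. Hence $\rho(M)>1$ excludes all signals whenever $\rho(M)$ is the supremum of these $\rho(K)$. By Theorem B, this holds for convex bodies, and for the sets in (ii) when the $S_j$ are Jordan measurable.

For signals other than periodic delta trains, I do not decide the case $\rho(M)=1$, or the case of irregular sets with $\sup_K\rho(K)\le1<\rho(M)$. I do not estimate the constants in (2).

### 1.4 Sources of the methods

Section 3 adapts the folded Wronskian method of Guruswami and Kopparty [7] to theta functions. The scalar case is closely related to the Gaussian frame theorem of Abreu et al. [1]. The idea of using subspace inequalities to replace both generic factors of a tensor product by structured ones appears, for folded Reed–Solomon codes, in Brakensiek, Chen, Dhar and Zhang [2].

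Under the duality of [3], Proposition 5.2(i) is a bipartite, asymptotic analogue of a rigidity conjecture of Krivelevich, Lew and Michaeli [10]; see also [8]. A symmetric analogue of the problem in Proposition 5.2(ii) is treated in [4]. Sections 6 and 7 use the Zak transform and localization methods of [9, 12, 13]. The proofs below rely only on textbook results.

## 2. Elementary properties of $r$ and $\rho$

Let $n_\gamma=|\{\gamma':\gamma'\sim\gamma\}|$ and $D(\Lambda)=\max_\gamma n_\gamma$.

**Lemma 2.1.** *We have $r(\Lambda)\ge\max\{|\Lambda|^{1/2},D(\Lambda)\}$. If $\Lambda$ contains disjoint nonempty rectangles $A_1\times B_1$ and $A_2\times B_2$, then*
$$r(\Lambda)\ge\min\{|A_1|+|A_2|,\ |B_1|+|B_2|\}.$$

*Proof.* Take a realization of type $(m,d)$. Counting dimensions gives $d^2|\Lambda|\le m^2$.

If $\emptyset\ne A\times B\subset\Lambda$, the sums $V_A=\sum_{\gamma\in A}V_\gamma$ and $W_B=\sum_{\gamma\in B}W_\gamma$ are direct. Hence $dD(\Lambda)\le m$.

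If $m/d$ were below the stated minimum, there would be nonzero vectors $v\in V_{A_1}\cap V_{A_2}$ and $w\in W_{B_1}\cap W_{B_2}$. Then $v\otimes w$ would lie in both spaces $V_{A_j}\otimes W_{B_j}$, contradicting directness. ∎

**Lemma 2.2.** *We have $\rho(M)=\lim_{h\to0}h^2r(\Lambda_h(M))$, and Theorem B(iii) holds.*

*Proof.* The scaling rule follows from $\Lambda_{th}(tM)=\Lambda_h(M)$. Let $M'=(\Psi\times\Psi)M$. We claim that for every $h>0$,
$$
\limsup_{h'\to0}\,(h')^2r(\Lambda_{h'}(M'))\le h^2r(\Lambda_h(M)). \tag{3}
$$
Taking $\Psi=\mathrm{id}$ then gives the limit formula. Applying (3) to $\Psi$ and $\Psi^{-1}$ gives invariance.

Let $C\subset O$ be a compact neighbourhood of the projection of $M$. For small $h'$ and each vertex $s$ of $\Lambda_{h'}(M')$, the point $p_s=\Psi^{-1}(h's)$ is defined and lies in $C$. Choose $\varphi(s)$ with $p_s\in Q^h_{\varphi(s)}$.

The distance from $(p_s,p_{s'})$ to $M$ tends to zero as $h'\to0$, uniformly over $(s,s')\in\Lambda_{h'}(M')$. The cell products not indexed by $\Lambda_h(M)$ stay a positive distance from $M$. So for small $h'$, the map $\varphi\times\varphi$ sends $\Lambda_{h'}(M')$ into $\Lambda_h(M)$.

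If $\varphi(s)=\gamma$, then $h's$ lies in the compact set $\Psi(C\cap Q_\gamma^h)$, whose area is at most $h^2$. The fibres of $\varphi$ therefore have at most $q=(h^2+o(1))/(h')^2$ elements. Assign a standard basis vector $b_s\in\mathbb C^q$ to each $s$, injectively on each fibre.

Given a realization of $\Lambda_h(M)$ of type $(m,d)$, consider the spaces $V_{\varphi(s)}\otimes b_s$ and $W_{\varphi(s)}\otimes b_s$. They form a realization of $\Lambda_{h'}(M')$ of type $(qm,d)$, because distinct pairs $(s,s')$ with the same $(b_s,b_{s'})$ have distinct images in $\Lambda_h(M)$. This proves (3). ∎

## 3. Vector-valued independence for the periodized Gaussian

Regard $\mathbb C^L$ as the space of $L$-periodic sequences. Put
$$
\pi_L(k,l)c(n)=e^{2\pi iln/L}c(n-k),\qquad \vartheta_L(n)=\sum_{j\in\mathbb Z}e^{-\pi(n+jL)^2/L}.
$$
For $\gamma\in\mathbb Z^2$ let $B_\gamma^q=q\gamma+\{0,\dots,q-1\}^2$.

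**Proposition 3.1.** *Let $\Gamma\subset\mathbb Z^2$ be finite, and let subspaces $U_\gamma\subset\mathbb C^m$ satisfy*
$$
\sum_{\gamma\in\Gamma}\dim(U\cap U_\gamma)\le\kappa\dim U\quad\text{for every subspace }U\subset\mathbb C^m. \tag{4}
$$
*Suppose that $B=\bigcup_\gamma B_\gamma^q$ injects into $(\mathbb Z/L\mathbb Z)^2$ and that*
$$
2m|B|<L^2,\qquad \kappa(q+m)^2<L. \tag{5}
$$
*If $u_s\in U_\gamma$ for $s\in B_\gamma^q$, and $\sum_{s\in B}\pi_L(s)\vartheta_L\otimes u_s=0$, then all $u_s$ vanish.*

*Proof.* Suppose not. Extend $u$ periodically modulo $L$, with $u_s=0$ outside $B+L\mathbb Z^2$. Identify $s=(k,l)$ with $k+il\in\mathbb Z[i]$.

**Step 1: a meromorphic function with prescribed residues.** Put $a_s=e^{-\pi k^2/L}u_s$. In this step, sums run over $k\in\mathbb Z$ and $0\le l<L$. Evaluating the assumed relation at $n$ and multiplying by $e^{\pi n^2/L}$ gives
$$
\sum_sa_se^{2\pi ns/L}=0\qquad(n\in\mathbb Z). \tag{6}
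$$
Define
$$
\phi(z)=\sum_s\frac{a_s}{1-X_s},\qquad X_s=e^{2\pi(z-s)/L}.
$$
By Gaussian decay, $\phi$ is a meromorphic $\mathbb C^m$-valued function on $\mathbb C$. Its poles are simple and lie in $\mathbb Z[i]$. Its residue at $s$ is a nonzero scalar multiple of $u_s$. In particular $\phi\not\equiv0$.

By (6), $\sum_s a_sX_s^n=0$ for $0\le n<L$. Hence $\phi(z)=\sum_sa_sX_s^L/(1-X_s)$. We also have $X_s^L=e^{2\pi z-2\pi k}$ and $a_{s+L}=e^{-\pi L-2\pi k}a_s$. Therefore
$$
\phi(z+L)=\sum_s\frac{a_{s+L}}{1-X_s}=e^{-\pi L-2\pi z}\phi(z),\qquad \phi(z+iL)=\phi(z). \tag{7}
$$

**Step 2: the translates of $\phi$ span a constant subspace.** Let $\mathcal E_n$ be the span, over the field of meromorphic functions, of the translates $\phi(z+j+ij')$ with integers $j,j'\ge0$ and $j+j'\le n$. The dimensions are nondecreasing, start at $1$, and are at most $m$. So $\mathcal E_n=\mathcal E_{n+1}=:\mathcal E$ for some $n\le m-1$. Translations by $1$ and by $i$ map $\mathcal E$ into itself.

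Choose a basis $\phi(z+p_1),\dots,\phi(z+p_d)$ of $\mathcal E$ with $p_j\in P=\{0,\dots,m-1\}^2$. Let $\Theta(z)$ be the $m\times d$ matrix with these columns. Choose a set $I$ of $d$ rows such that $F=\det\Theta_I\not\equiv0$.

By (7), $F(z+iL)=F(z)$ and $F(z+L)=Ce^{-2\pi dz}F(z)$ for a constant $C\neq0$. The other maximal minors satisfy the same equations. Integrating $F'/F$ around a period square gives, with multiplicities and modulo $L\mathbb Z[i]$,
$$
\#\{\text{poles of }F\}-\#\{\text{zeros of }F\}=dL. \tag{8}
$$

The matrix $Z=\Theta\Theta_I^{-1}$ is the unique matrix with columns in $\mathcal E$ whose rows $I$ form the identity. Hence $Z(z+1)=Z(z+i)=Z(z)$.

Every maximal minor of $\Theta$ has at most $d|B|$ poles modulo $L\mathbb Z[i]$, counted with multiplicity. By (8), $F$ has at most $d|B|$ zeros. By Cramer's rule, each entry of $Z$ has at most $2m|B|<L^2$ poles modulo $L\mathbb Z[i]$. But a $\mathbb Z[i]$-periodic function with a pole has at least $L^2$ such poles. So $Z$ is entire, and is constant by Liouville's theorem.

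Let $U\subset\mathbb C^m$ be the column space of $Z$. Then $\dim U=d$. Since $\Theta=Z\Theta_I$, the function $\phi$ takes values in $U$. Taking residues shows that every $u_s$ lies in $U$.

**Step 3: counting poles.** Suppose a square matrix has at most a simple pole at a point. Then the pole order of its determinant is at most the rank of its residue. Indeed, constant column operations make all but that many columns holomorphic.

At $s\in\mathbb Z[i]$, the residues of the columns of $\Theta$ are multiples of the vectors $u_{s+p_j}$. They lie in the sum of those $U\cap U_\gamma$ for which $s\in B_\gamma^q-P$ modulo $L$. Since $|B_\gamma^q-P|\le(q+m)^2$, equations (8) and (4) give
$$
dL\le(q+m)^2\sum_\gamma\dim(U\cap U_\gamma)\le\kappa(q+m)^2d.
$$
This contradicts (5). ∎

Fix $m,\Gamma,\kappa$ and a rational $h>0$ with $\kappa h^2<1$. Then the conditions on $q$ and $L$ hold for $L=N^2$ and $q=hN$, whenever $N$ is large and $hN$ is an integer.

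## 4. From arbitrary subspaces to Gabor systems

Call $\Lambda$ *$\kappa$-balanced* if there are $d$-dimensional subspaces $W_\gamma\subset\mathbb C^m$, with $m/d\le\kappa$, such that the sums $U_\gamma=\sum_{\gamma'\sim\gamma}W_{\gamma'}$ are direct and satisfy (4).

A realization of type $(m,d)$ makes $\Lambda$ $(m/d)$-balanced. To see this, count dimensions in
$$
\bigoplus_\gamma V_\gamma\otimes(U\cap U_\gamma)\subset\mathbb C^m\otimes U. \tag{9}
$$

**Proposition 4.1.** *Let $\Lambda$ be a $\kappa$-balanced pattern on $\Gamma\subset\mathbb Z^2$, and let $h>0$ be rational with $\kappa h^2<1$. There is an $N$ with $q=hN\in\mathbb N$ such that, for $L=N^2$ and almost every $c\in\mathbb C^L$, the vectors*
$$
\pi_L(s)c\otimes\overline{\pi_L(s')c},\qquad (s,s')\in\Lambda^q:=\bigcup_{\gamma\sim\gamma'}B_\gamma^q\times B_{\gamma'}^q,
$$
*are linearly independent. Moreover, $r(\Lambda)\le\kappa$.*

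*Proof.* **The first factor.** Choose a large $N_1$ with $q_1=hN_1\in\mathbb N$. Put $L_1=N_1^2$ and $g_s=\pi_{L_1}(s)\vartheta_{L_1}$. By Proposition 3.1 and the directness of each $U_\gamma$, the sum
$$
\sum_{\gamma\sim\gamma'}\ \sum_{s\in B_\gamma^{q_1}}g_s\otimes W_{\gamma'}
$$
is direct. So for each $\gamma'$, the vectors $g_s$ with $s\in\bigcup_{\gamma\sim\gamma'}B_\gamma^{q_1}$ form a basis of a subspace $Y_{\gamma'}\subset\mathbb C^{L_1}$. The sum $\sum_{\gamma'}Y_{\gamma'}\otimes W_{\gamma'}$ is direct. Counting dimensions as in (9), the $Y_{\gamma'}$ satisfy (4) in $\mathbb C^{L_1}$ with the same $\kappa$. So do their complex conjugates.

**The second factor.** Let $N=tN_1$ with $t$ a large integer, so that $q=tq_1$ and $L=t^2L_1$. Apply Proposition 3.1 to the spaces $\overline{Y_{\gamma'}}$, and conjugate. It follows that the vectors
$$
g_s\otimes\overline{\pi_L(s')\vartheta_L},\qquad s\in B_\gamma^{q_1},\quad s'\in B_{\gamma'}^q,\quad\gamma\sim\gamma', \tag{10}
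$$
are independent.

**A common period.** For $\sigma=(k_0,l_0)\in\{0,\dots,t-1\}^2$ define $J_\sigma:\mathbb C^{L_1}\to\mathbb C^L$ by
$$
(J_\sigma v)(k_0+tn)=e^{2\pi il_0n/(tL_1)}v(n),
$$
with $J_\sigma v=0$ outside $k_0+t\mathbb Z$. These maps are injective and have mutually orthogonal ranges. Different $k_0$ give disjoint supports, and different $l_0$ give different eigenvalues of translation by $tL_1$.

Put $x_0=J_{(0,0)}\vartheta_{L_1}$. For $s=(k,l)$, substitution gives
$$
\pi_L(ts+\sigma)x_0=e^{2\pi i(tl+l_0)k_0/L}J_\sigma g_s.
$$
Each element of $B^q_\gamma$ is uniquely of the form $ts+\sigma$ with $s\in B_\gamma^{q_1}$. By (10), the vectors $\pi_L(s)x_0\otimes\overline{\pi_L(s')\vartheta_L}$, for $(s,s')\in\Lambda^q$, are therefore independent.

**A common window.** Consider the matrix with columns $\pi_L(s)x\otimes\overline{\pi_L(s')}\,y$ for $(s,s')\in\Lambda^q$. Here the bar denotes entrywise conjugation of the matrix $\pi_L(s')$. It has full column rank at $(x,y)=(x_0,\vartheta_L)$. So some maximal minor is a nonzero polynomial $p(x,y)$. Then $p(c,\bar c)$ is a nonzero polynomial in $\operatorname{Re}c$ and $\operatorname{Im}c$, and it vanishes only on a null set. This proves the first assertion.

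The spaces $\operatorname{span}\{\pi_L(s)c:s\in B^q_\gamma\}$ and their conjugates now form a realization of type $(L,q^2)$. Thus $r(\Lambda)\le h^{-2}$. Let $h\uparrow\kappa^{-1/2}$. ∎

## 5. Proof of Theorem B

Choose vectors $w_\gamma\in\mathbb C^m$, $\gamma\in\Gamma$, whose $m|\Gamma|$ coordinates are algebraically independent over $\mathbb Q$. Any $m$ or fewer of them are linearly independent. Put $W_A=\operatorname{span}\{w_\gamma:\gamma\in A\}$.

**Lemma 5.1.** *Let $U\subset\mathbb C^m$ have dimension $u$. There are numbers $\lambda_\gamma\ge0$ with $\sum_\gamma\lambda_\gamma\le u(m-u)$ such that, whenever $|A|\le m$ and $e=\dim(U\cap W_A)$,*
$$
e\,(m-u-|A|+e)\le\sum_{\gamma\in A}\lambda_\gamma. \tag{11}
$$

*Proof.* Write $U=\ker P$, where $P$ is an $(m-u)\times m$ matrix that has an identity matrix in $m-u$ of its columns. Let $\mathbb F$ be the field generated over $\mathbb Q$ by the other $u(m-u)$ entries.

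The coordinates of all the $w_\gamma$ have transcendence degree at least $m|\Gamma|-u(m-u)$ over $\mathbb F$. Choose a transcendence basis among them. Let $\lambda_\gamma$ count the coordinates of $w_\gamma$ outside this basis. Then $\sum\lambda_\gamma\le u(m-u)$, and
$$
\operatorname{trdeg}_{\mathbb F}\mathbb F(w_\gamma:\gamma\in A)\ge m|A|-\sum_{\gamma\in A}\lambda_\gamma.
$$

This field is generated over $\mathbb F$ by the entries of the matrix $(Pw_\gamma)_{\gamma\in A}$ together with $u|A|$ further coordinates. That matrix has size $(m-u)\times|A|$ and rank $|A|-e$. The entries of an $a\times b$ matrix of rank $j$ are rational functions of $ab-(a-j)(b-j)$ of them, namely those in the rows or columns of a nonzero $j\times j$ minor. So the transcendence degree is at most $m|A|-(m-u-|A|+e)e$. Comparing the two bounds gives (11). ∎

**Proposition 5.2.** *Let $m$ be a positive integer with $|\Lambda|\le m^2$. Then $r(\Lambda)\le m$ in each of the following cases.*

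- (i) *$2D(\Lambda)\le m$.*
- (ii) *$\Lambda=\bigcup_{j=1}^J\Gamma_j\times\Gamma_j$, where $J\ge2$, the $\Gamma_j$ are disjoint with sizes $n_1\ge n_2\ge\cdots$, and $n_1+n_2\le m$.*

*Proof.* By Proposition 4.1, it suffices to show that the lines $\mathbb Cw_\gamma$ make $\Lambda$ $m$-balanced. The sums $U_\gamma$ are direct because all degrees are at most $m$. Fix $U$ of dimension $u$, and define $\mu$ by
$$m\mu=\sum_\gamma\dim(U\cap U_\gamma).$$
Suppose that $\mu>u$. In both cases we shall prove
$$
2\mu(m-u)\le u(m-u)+\mu(m-\mu). \tag{12}
$$
This rearranges to $(\mu-u)(m+\mu-u)\le0$, a contradiction.

(i) Put $e_\gamma=\dim(U\cap U_\gamma)\le n_\gamma$. Sum (11) over the neighbourhoods of all vertices. Each vertex lies in at most $m/2$ neighbourhoods, so
$$
m\mu(m-u)\le\frac m2u(m-u)+\sum_\gamma e_\gamma(n_\gamma-e_\gamma).
$$
Since $\sum n_\gamma=|\Lambda|\le m^2$, Cauchy–Schwarz gives $\sum e_\gamma^2/n_\gamma\ge\mu^2$. Therefore
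$$
\sum_\gamma e_\gamma(n_\gamma-e_\gamma)=\sum_\gamma n_\gamma\Big(e_\gamma-\frac{e_\gamma^2}{n_\gamma}\Big)\le\frac m2(m\mu-\mu^2).
$$
This proves (12).

(ii) Put $e_j=\dim(U\cap W_{\Gamma_j})$ and $E=\sum e_j$, so that $m\mu=\sum n_je_j$. Summing (11) over the $\Gamma_j$ gives
$$
E(m-u)\le u(m-u)+m\mu-\sum_je_j^2.
$$
Since $\sum n_j^2\le m^2$, Cauchy–Schwarz gives $\sum e_j^2\ge\mu^2$. It remains to show that $E\ge2\mu$.

This is clear if $n_1\le m/2$. Otherwise use $n_j\le m-n_1$ for $j\ge2$ to obtain
$$
\mu\le\frac{n_1}m\,e_1+\Big(1-\frac{n_1}m\Big)(E-e_1).
$$
As $e_1\le u<\mu$, we must have $E-e_1>e_1$. The smaller of these two numbers carries weight $n_1/m>1/2$, so $\mu\le E/2$. ∎

*Proof of Theorem B.* Part (iii) is in Lemma 2.2. Write $\Lambda_h=\Lambda_h(M)$. We claim that, as $h\to0$,
$$
h^4|\Lambda_h|\to|M|,\qquad h^2D(\Lambda_h)\to\Delta(M). \tag{13}
$$
The first limit holds because the union of the cell products lies between $M$ and $M_h$.

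For the second, the slice of $M$ over $z\in Q^h_\gamma$ is covered by the cells $Q^h_{\gamma'}$ with $\gamma'\sim\gamma$. Thus $h^2D(\Lambda_h)\ge\Delta(M)$. Conversely, take any sequence $h\to0$, and choose a vertex of maximal degree for each $h$. Along a subsequence, the cells of these vertices converge to a point $z$. By compactness of $M$, the cells of their neighbours eventually lie in any given open set containing the slice over $z$. Outer regularity of Lebesgue measure gives $\limsup h^2D(\Lambda_h)\le\Delta(M)$.

By Lemma 2.1 and Proposition 5.2(i),
$$
\max\{|\Lambda_h|^{1/2},D(\Lambda_h)\}\le r(\Lambda_h)\le\max\{\lceil|\Lambda_h|^{1/2}\rceil,2D(\Lambda_h)\}.
$$
Multiply by $h^2$ and use (13) and Lemma 2.2. This proves (i).

In (ii), for small $h$ we have $\Lambda_h=\bigcup\Gamma_j\times\Gamma_j$ with disjoint $\Gamma_j$, and $h^2|\Gamma_j|\to\alpha_j$. Apply Lemma 2.1 and Proposition 5.2(ii) in the same way. ∎

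## 6. Identification by periodic delta trains

We first record two facts used here and in Section 7.

**Localization.** For $w=(x,\xi)$ put $e_w(t,\nu)=e^{2\pi i(\xi t-x\nu)}$. Then $\pi(w)\pi(z)\pi(w)^{-1}=e_w(z)\pi(z)$, and hence
$$
H_{e_w\psi}f=\pi(w)\big[H_\psi\pi(w)^{-1}f\big]. \tag{14}
$$
Fix $f\in M^\infty$. Let $w$ range over $\mathbb R^2$ and $\psi$ over a bounded subset of $\mathcal S(\mathbb R^2)$. Then the bracket stays bounded in $\mathcal S(\mathbb R)$. This is because the kernels of the $H_\psi$ are bounded in $\mathcal S(\mathbb R^2)$, while the $\pi(w)^{-1}f$ are bounded in $M^\infty$.

Similarly, $V_f(\pi(w)g)=e_wV_{\pi(w)^{-1}f}\,g$ for $g\in\mathcal S$. After multiplication by a fixed smooth cutoff, these functions are bounded in $M^1$. By (1), the bound $\|\Phi_fR\|_{M^\infty}\lesssim\|R\|_{M^\infty}$ holds for all $R$ supported in a fixed compact set. Only the lower bound in (2) is at issue.

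**Hermitian arrays.** Let $E$ be a pattern on a finite set $A$. Let $\psi_\alpha\in M^\infty(\mathbb R^2)$ satisfy $\operatorname{supp}\psi_\alpha\times\operatorname{supp}\psi_\beta\subset M$ for $(\alpha,\beta)\in E$. For a matrix $x$ supported on $E$, put
$$R_x=\sum x_{\alpha\beta}\,\psi_\alpha\otimes\overline{\psi_\beta}.$$

- **(H1)** If $x$ is Hermitian, then $R_x$ is a difference of two autocorrelations supported in $M$. Indeed, $x=(x+tI)-tI$, and for large $t$ both matrices are covariances of Gaussian vectors.
- **(H2)** If an equation $\sum x_{\alpha\beta}v_\alpha\otimes\overline{v_\beta}=0$ has a nonzero solution supported on $E$, it has a nonzero Hermitian one. Indeed, $x^*$ is also a solution, so we can take $x+x^*$ or $i(x-x^*)$.

Now fix $a>0$ and $L\in\mathbb N$, and put $b=1/(aL)$. Write $f_v=\sum_nv_n\delta_{an}$ for $v\in\mathbb C^L$, and $z_s=(ak,bl)$ for $s=(k,l)$. For $y,y'\in\Omega=[0,a]\times[0,b]$ let
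$$
F_M(y,y')=\{(s,s')\in\mathbb Z^2\times\mathbb Z^2:(y+z_s,y'+z_{s'})\in M\}.
$$
The next result is a fibrewise form of the matrix criterion of [13].

**Proposition 6.1.** *For admissible $M$ and $c\in\mathbb C^L$, the following are equivalent.*

- (i) *$f_c$ identifies $M$.*
- (ii) *For all $y,y'\in\Omega$, the vectors $\pi_L(s)c\otimes\overline{\pi_L(s')c}$ with $(s,s')\in F_M(y,y')$ are independent.*
- (iii) *$f_c$ identifies $M_\varepsilon$ for some $\varepsilon>0$.*

*Proof.* The implication (iii)⇒(i) is immediate.

(i)⇒(ii). Suppose independence fails at $(y,y')$. Let $A$ be the finite set of points $y+z_s$ and $y'+z_{s'}$ with $(s,s')\in F_M(y,y')$. By admissibility, $E=M\cap(A\times A)$ is a pattern on $A$.

The distribution $\pi(y+z_s)f_c$ is a unimodular multiple of $\pi(y)f_{\pi_L(s)c}$. So the tensors $\pi(z)f_c\otimes\overline{\pi(z')f_c}$, $(z,z')\in E$, are dependent. Apply (H2) and (H1) with $\psi_z=\delta_z$. We obtain two different autocorrelations supported in $M$ with the same image under $\Phi_{f_c}$.

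(ii)⇒(iii). There is an $\varepsilon>0$ such that every set $F_{M_{2\varepsilon}}(y,y')$ is contained in some $F_M(y_0,y_0')$. Otherwise take counterexamples with $\varepsilon\to0$. Along a subsequence, $(y,y')$ converges and the finite index set is constant. Since $M$ is closed, this set lies in the fibre over the limit, a contradiction.

Only finitely many index sets occur. So (ii) gives a constant $C$ such that
$$
\max|x_{s,s'}|\le C\Big\|\sum x_{s,s'}\,\pi_L(s)c\otimes\overline{\pi_L(s')c}\Big\| \tag{15}
$$
whenever $x$ is supported in some $F_{M_{2\varepsilon}}(y,y')$.

For $\psi\in C_c^\infty(\mathbb R^2)$ and $v\in\mathbb C^L$, the definitions give
$$
V_{f_c}(H_\psi f_v)(t,\nu)=\sum_{k,p\in\mathbb Z}v_p\overline{c_{p-k}}\int\psi(t-ak,\xi)\,e^{2\pi i(\xi-\nu)(t-ak+ap)}\,d\xi.
$$
Poisson summation over each residue class of $p$ modulo $L$ turns this into
$$
V_{f_c}(H_\psi f_v)=b\sum_{s\in\mathbb Z^2}\langle v,\pi_L(s)c\rangle\,\psi_s,\qquad
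\psi_s(t,\nu)=e^{-2\pi ibl(t-ak)}\psi(t-ak,\nu-bl).
$$
Let $R\in M^\infty(\mathbb R^4)$ be supported in $M_\varepsilon$, and put $x_{s,s'}=\langle R,\psi_s\otimes\overline{\psi'_{s'}}\rangle$. By (1),
$$
\big\langle\Phi_{f_c}R,\ H_\psi f_v\otimes\overline{H_{\psi'}f_{v'}}\big\rangle
=b^2\Big\langle\sum x_{s,s'}\,\pi_L(s)c\otimes\overline{\pi_L(s')c},\ v\otimes\overline{v'}\Big\rangle. \tag{16}
$$

Fix a nonzero smooth $\chi$ supported in $[-\varepsilon,\varepsilon]^2$. Take $\psi=e_w\chi(\cdot-y)$ and $\psi'=e_{w'}\chi(\cdot-y')$, with $y,y'\in\Omega$ and $w,w'\in\mathbb R^2$. Then $x$ is supported in $F_{M_{2\varepsilon}}(y,y')$.

Let $v,v'$ run over the standard basis. By (14), the test functions on the left of (16) are bounded in $M^1$, uniformly in $y,y',w,w'$. So (15) gives $|x_{s,s'}|\lesssim\|\Phi_{f_c}R\|_{M^\infty}$, uniformly in all parameters. Up to unimodular factors, the functions $\psi_s\otimes\overline{\psi'_{s'}}$ run through all time-frequency shifts of $\chi\otimes\bar\chi$. Hence $\|R\|_{M^\infty}\lesssim\|\Phi_{f_c}R\|_{M^\infty}$. ∎

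## 7. Necessity for arbitrary signals

**Proposition 7.1.** *Let $\Lambda$ be a pattern on $\Gamma\subset\mathbb Z^2$. If some $f\in M^\infty(\mathbb R)$ identifies $\bigcup_{\gamma\sim\gamma'}Q^h_\gamma\times Q^h_{\gamma'}$, then $h^2r(\Lambda)\le1$.*

*Proof.* Fix $0<\theta<1$. Choose $\chi\in C_c^\infty((0,h)^2)$ with
$$\sum_{p\in\theta h\mathbb Z^2}|\chi(z+p)|^2=(\theta h)^{-2}.$$
To obtain it, normalize a bump function that is positive on a closed square of side $\theta h$. The functions
$$
\psi_{\gamma,w}=e_w\chi(\cdot-h\gamma),\qquad\gamma\in\Gamma,\quad w\in(\theta h)^{-1}\mathbb Z^2,
$$
are orthonormal and have equal $M^1$ norms. Each $\psi_{\gamma,w}$ is supported in $Q^h_\gamma$.

Choose $g\in\mathcal S(\mathbb R)$ such that $\{\pi(p)g\}_{p\in\theta\mathbb Z^2}$ is a tight frame. Such a window exists because $\theta<1$ [5]. The coefficients in a tight Gabor frame with Schwartz window give an equivalent norm on $M^\infty$ [6, Ch. 12]. Thus
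$$
\|F\|_{M^\infty(\mathbb R^2)}\asymp\sup_{p,p'\in\theta\mathbb Z^2}\big|\langle F,\pi(p)g\otimes\overline{\pi(p')g}\rangle\big|. \tag{17}
$$
By (14),
$$
|\langle H_{\psi_{\gamma,w}}f,\pi(p)g\rangle|\le C(1+|p-w|)^{-5}. \tag{18}
$$

For large $T$ let
$$
I_T=(\theta h)^{-1}\mathbb Z^2\cap[-T,T]^2,\qquad J_T=\theta\mathbb Z^2\cap[-T/\theta,T/\theta]^2.
$$
Put $d=|I_T|\sim(2T\theta h)^2$ and $m=|J_T|\sim(2T/\theta^2)^2$. For $\alpha\in\Gamma\times I_T$ define
$$v_\alpha=\big(\langle H_{\psi_\alpha}f,\pi(p)g\rangle\big)_{p\in J_T}\in\mathbb C^m.$$
Let $E$ be the pattern on $\Gamma\times I_T$ consisting of all pairs $((\gamma,w),(\gamma',w'))$ with $\gamma\sim\gamma'$. We claim that for large $T$ the vectors $v_\alpha\otimes\overline{v_\beta}$, $(\alpha,\beta)\in E$, are independent.

Otherwise (H2) gives a Hermitian relation $x$ among them with $\max|x_{\alpha\beta}|=1$. Since $x_{\alpha\beta}=\langle R_x,\psi_\alpha\otimes\overline{\psi_\beta}\rangle$, we have $\|R_x\|_{M^\infty}\gtrsim1$. By (H1) and (2), $\|\Phi_fR_x\|_{M^\infty}\gtrsim1$, with a constant independent of $T$.

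On the other hand,
$$\Phi_fR_x=\sum x_{\alpha\beta}\,H_{\psi_\alpha}f\otimes\overline{H_{\psi_\beta}f}.$$
Its coefficients in (17) vanish for $(p,p')\in J_T\times J_T$, because $x$ is a relation. Every other coefficient is a sum of $|\Lambda|d^2=O(T^4)$ terms, each of size $O(T^{-5})$ by (18). Hence $\|\Phi_fR_x\|_{M^\infty}=O(T^{-1})$. This is a contradiction for large $T$.

The spaces $V_\gamma=\operatorname{span}\{v_{\gamma,w}:w\in I_T\}$ and $W_\gamma=\overline{V_\gamma}$ therefore form a realization of type $(m,d)$. Letting $T\to\infty$ gives $r(\Lambda)\le\theta^{-6}h^{-2}$. Now let $\theta\to1$. ∎

**Example 7.2.** This gives obstructions beyond those of [13]. Take disjoint sets $X,Y,Z$ of sizes $45,6,6$. Join all pairs of their elements, except pairs of distinct elements of $Y$ and pairs of distinct elements of $Z$. Let $\Lambda$ consist of two disjoint copies of this pattern, and let $h^2=1/101$.

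The volume is at most $2\cdot57^2/101^2<1$. Two disjoint cliques have at most $94$ vertices in total, and a complete bipartite subgraph has at most $57$. The "two squares" and "butterfly" obstructions require more than $101$, so neither applies. However, each copy contains the $51\times51$ rectangle $(X\cup Y)\times(X\cup Z)$. Lemma 2.1 gives $r(\Lambda)\ge102$, so no signal identifies this set.

## 8. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* (a)⇒(b). By Lemma 2.2, choose a rational $h$ such that $\Lambda=\Lambda_h(M)$ satisfies $h^2r(\Lambda)<1$. By (9), $\Lambda$ is $\kappa$-balanced for some $\kappa<h^{-2}$. Take $N,q,L$ from Proposition 4.1, and put $a=b=1/N$.

If $y\in[0,1/N]^2$ and $s\in B^q_\gamma$, then $y+s/N\in Q^h_\gamma$. Hence every fibre $F_M(y,y')$ is contained in $\Lambda^q$. By Propositions 4.1 and 6.1, $\sum c_n\delta_{n/N}$ identifies $M$ for almost every $c\in\mathbb C^{N^2}$. This also proves the last assertion of the theorem.

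(b)⇒(c). This is part of Proposition 6.1.

(c)⇒(a). Choose $t>1$ with $tM\subset M_{\varepsilon/2}$, and choose $0<h\le\varepsilon/2$. All cell products of $\Lambda=\Lambda_h(tM)=\Lambda_{h/t}(M)$ lie in $M_\varepsilon$. Proposition 7.1 gives $h^2r(\Lambda)\le1$. Therefore $\rho(M)\le(h/t)^2r(\Lambda)\le t^{-2}<1$. ∎

*Proof of Corollary C.* If $\Delta(M)<1/2$, Theorem B(i) shows that $\rho(M)<1$ exactly when $|M|<1$. Now apply Theorem A.

For sharpness we use the "two squares" configuration of [13]. Let $S_1,S_2$ be disjoint closed squares of area $\alpha$, where $1/2<\alpha<\min\{\beta,2^{-1/2}\}$. The set $M=(S_1\times S_1)\cup(S_2\times S_2)$ has $\Delta(M)=\alpha$ and $|M|=2\alpha^2<1$.

The concentric squares of area $1/2$ give an admissible $K\subset\operatorname{int}M$ with $\rho(K)=1$, by Theorem B(ii). Since $K_\varepsilon\subset M$ for small $\varepsilon$, Theorem A shows that no signal identifies $M$. The set $K$ also shows that the first assertion fails when $\Delta=1/2$. ∎
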